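\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\ext}{\R^n\setminus\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Decay estimates in exterior domains]{Decay estimates for wave
equations in exterior domains without an outgoing parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the localized energy estimates and the
global Strichartz estimates of Metcalfe and Tataru for time dependent,
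long-range $C^2$ perturbations of the wave equation in exterior
domains, $n\ge3$. The outgoing parametrix on which the known proof
depends is replaced by an elementary wave packet bound for an
evolution in one of the space variables.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proofs of the two
theorems of Metcalfe and Tataru in \cite{MT}. The first gives
localized energy estimates outside a star-shaped obstacle for small
long-range perturbations of the wave equation. The second states that
localized energy estimates and local-in-time Strichartz estimates
imply global Strichartz estimates.

For $\Box=\p_t^2-\Delta$ in $\R\times\R^n$, $n\ge 3$, the Strichartz
estimates \cite{Str,KT} read
\[
\||D_x|^{-\rho_1}\nabla u\|_{L^{p_1}L^{q_1}}\lesssim
\|\nabla u(0)\|_{L^2}+\||D_x|^{\rho_2}\Box u\|_{L^{p_2'}L^{q_2'}}.
\]
Here $\nabla=\nabla_{t,x}$, and the $(\rho_i,p_i,q_i)$ are
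\emph{Strichartz pairs}:
\[
2\le p,q\le\infty,\qquad \rho=\frac n2-\frac nq-\frac1p,\qquad
\frac2p\le\frac{n-1}2\Bigl(1-\frac2q\Bigr).
\]
A pair is \emph{sharp} if equality holds in the last relation. We
allow $q=\infty$ except when $p\in\{2,\infty\}$, where the estimate is
false already for $\Box$ (see \cite{GLNY}). The localized energy
estimates, which go back to Morawetz \cite{Mor}, bound
$\lambda^{-1/2}\|\nabla u\|_{L^2(\R\times\{|x|\le\lambda\})}$ by the
energy norm of the data, uniformly in $\lambda$. See \cite{KSS,MS} for
exterior domains.

Local Strichartz estimates are due to Smith \cite{Sm} and Tataru
\cite{T1} for $C^2$ coefficients, and to Smith and Sogge \cite{SS1}
outside strictly convex obstacles. For compactly supported
perturbations they were made global in \cite{SS2,Bu,Me}. The
long-range case in \cite{MT} rests on two results from \cite{MT2}. One
is a frequency localized energy estimate, proved with a multiplier
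adapted to the coefficients at each frequency. The other is the global
Strichartz estimate without boundary. It is proved with an outgoing
parametrix, built from the time dependent FBI transform and the
degenerate parabolic phase space evolution of \cite{T2}, together with
a damping term which keeps waves outgoing. To our knowledge this has
remained the only method at this level of generality; see \cite{HH}
for a recent use. The global results of \cite{BT,HZ} concern smooth
stationary metrics, and those of \cite{FM} concern coefficients with a
special structure. We shall use no result of \cite{MT,MT2,T2}.

We now give the precise setting. Let $\Omega$ be bounded with smooth
boundary, and consider finite energy solutions to
\begin{equation}\label{eq}
Pu=f\ \text{ in }\R\times(\ext),\qquad u|_{\p\Omega}=0,\qquad
P=D_\alpha a^{\alpha\beta}D_\beta+b^\alpha D_\alpha+c.
\end{equation}
Greek indices run from $0$ to $n$ and Latin ones from $1$ to $n$. The
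matrix $a(t,x)$ is real and symmetric with signature $(n,1)$, and
$-a^{00}\gtrsim1$. Put $a_0=\mathrm{diag}(-1,1,\dots,1)$,
$A_0=\R\times\{|x|\le2\}$ and $A_j=\R\times\{2^j\le|x|\le2^{j+1}\}$
for $j\ge1$. We assume that
\[
\cA=\sum_{j\ge0}\sup_{A_j}\Bigl(|a-a_0|+\la x\ra(|\nabla a|+|b|)
+\la x\ra^2(|\nabla^2a|+|c|)\Bigr)<\infty .
\]
The condition on $\nabla b$ in \cite{MT} will not be needed.

The norms are those of \cite{MT}, up to equivalence. Set
\begin{gather*}
\|f\|_B=\sum_{j\ge0}2^{j/2}\|f\|_{L^2(A_j)},\qquad
\|w\|_{B^*}=\sup_{j\ge0}2^{-j/2}\|w\|_{L^2(A_j)},\\
\|u\|_{LE_0}=\|\nabla u\|_{B^*}+\|\la x\ra^{-1}u\|_{B^*}.
\end{gather*}
Let $S_k=s_0(2^{-k}D_x)$, $k\in\Z$, be a Littlewood-Paley
decomposition, with $s_0$ supported in $\{1/2<|\xi|<2\}$. With
$k^-=\max(-k,0)$, set
\begin{gather*}
\|w\|_{X_k}=\sup_{\lambda\ge2^{k^-}}\lambda^{-1/2}
\|w\|_{L^2(\R\times\{|x|\le\lambda\})},\\
\|w\|_X^2=\sum_k\|S_kw\|_{X_k}^2,\qquad
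\|f\|_Y^2=\sum_k\|S_kf\|_{X_k'}^2,
\end{gather*}
where $X_k'$ is the dual norm. Fix $R_0\ge1$ with
$\overline\Omega\subset\{|x|<R_0\}$, and a smooth cutoff $\chi$ which
equals $1$ for $|x|\le2R_0$ and is supported in $\{|x|<4R_0\}$. Then
\begin{gather*}
\|u\|_{LE}=\|u\|_{LE_0}+\|\nabla((1-\chi)u)\|_X,\\
\|f\|_{LE^*}=\|\chi f\|_B+\|(1-\chi)f\|_Y\quad(n\ge4),\qquad
\|f\|_{LE^*}=\|f\|_B\quad(n=3).
\end{gather*}

\begin{definition}
The localized energy estimates hold for $P$ if, for all data in
$\dot H^1\times L^2$ and all $f\in LE^*$, problem \eqref{eq} has a
unique solution in $LE$, and
\[
\|u\|_{LE}+\|\p_\nu u\|_{L^2(\R\times\p\Omega)}\lesssim
\|\nabla u(0)\|_{L^2}+\|f\|_{LE^*}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 3]{MT}}]\label{thmLE}
Let $n\ge3$. If $\Omega$ is star-shaped and $\cA$ is sufficiently
small, then the localized energy estimates hold for $P$.
\end{theorem}

Given two Strichartz pairs, write $\bS=|D_x|^{\rho_1}L^{p_1}L^{q_1}$
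and $\bN=|D_x|^{-\rho_2}L^{p_2'}L^{q_2'}$. On $\ext$ these norms are
defined by restriction. Multiplication by $\chi$ is bounded on $\bN$,
since $0\le\rho_2<n/q_2'$.

\begin{definition}
The local Strichartz estimate holds for $P$ if solutions to \eqref{eq}
on $[t_0,t_0+1]$ satisfy, uniformly in $t_0$,
\begin{equation}\label{loc}
\|\nabla u\|_{\bS\cap L^\infty L^2}\lesssim
\|\nabla u(t_0)\|_{L^2}+\|f\|_{\bN}.
\end{equation}
\end{definition}

This is the form in which the hypothesis is used in \cite{MT}, where
the uniformity in $t_0$ and the energy norm on the left are left
implicit.

\begin{theorem}[{\cite[Theorem 5]{MT}}]\label{thmS}
Let $n\ge3$ and $\cA<\infty$. If the localized energy estimates and
the local Strichartz estimate hold for $P$, then solutions to
\eqref{eq} satisfy, globally in time,
\[
\|\nabla u\|_{\bS}\lesssim\|\nabla u(0)\|_{L^2}+\|f\|_{\bN}.
\]
\end{theorem}

No smallness is assumed here, and the double endpoint $p_1=p_2=2$,
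$n\ge4$, is included. As in \cite[Corollary 6]{MT}, the two theorems
combine with \cite{SS1} to treat strictly convex obstacles.

Theorem \ref{thmLE} will follow from the classical Morawetz estimate
and one commutator bound. The proof of Theorem \ref{thmS} rests on
three observations.
\begin{enumerate}
\item For waves moving in a direction close to $e_1$, one may take
$s=x_1$ as the evolution variable. The derivatives of the coefficients
decay in $s$ uniformly in the other variables, so no outgoing
localization is needed.
\item The dispersive estimate between $s'$ and $s\gg s'$ may lose a
factor $(s/s')^\delta$. For small $\delta$, the $L^2$ bounds on dyadic
slabs more than make up for it.
\item With this loss allowed, we may give away a constant each time
$s$ grows by a large factor $\Lambda$. On each such step ordinary wave
packets suffice, and we can add their absolute values.
\end{enumerate}

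Several ingredients are borrowed. Evolution in a space variable is an
old device; see \cite{AH,KoT,IK}. The transport of a wave packet over
one step is from Koch and Tataru \cite{KoT}; see also \cite{Sm,ST}.
The iteration is reminiscent of hyperbolic dispersion estimates
\cite{NZ}. The normalization of $a^{00}$ and the smoothing scale come
from \cite{MT2}. The gluing near the obstacle is that of
\cite{SS2,Bu,Me,MT}, and the use of the Christ-Kiselev lemma for $n=3$
is from \cite{MT}.

Apart from Littlewood-Paley theory, interpolation and Hardy's
inequality, we quote three general results.
\begin{itemize}
\item (Keel-Tao \cite{KT}) Let $V(t):L^2\to L^2(\R^n)$ be uniformly
bounded, with
$\|V(t)V(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-(n-1)/2}$. Then
$f\mapsto\int_{t'<t}V(t)V(t')^*f(t')\,dt'$ maps $L^{p'}L^{q'}$ to
$L^pL^q$ for every sharp pair with $q<\infty$.
\item (Calder\'on-Vaillancourt \cite{CV}) The Weyl quantization of a
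symbol in $C_b^\infty$ is bounded on $L^2$, with norm controlled by
finitely many seminorms.
\item (Christ-Kiselev \cite{CK}) If an integral operator in time is
bounded from $L^{p}$ to $L^{\tilde p}$ (Banach valued) and
$p<\tilde p$, then so is its truncation to $t'<t$.
\end{itemize}

In Section \ref{sLE} we prove Theorem \ref{thmLE}. In Section \ref{sS}
we reduce Theorem \ref{thmS} to an estimate for the evolution in
$x_1$, which is proved in Section \ref{sD}.

\section{The localized energy estimates}\label{sLE}

Estimates for small perturbations will be proved on $[0,T]$ with
constants independent of $T$; negative times are treated in the same
way. By density we take forcing terms in $L^1_{loc}L^2$. The standard
energy theory then gives existence and uniqueness, and shows that the
terms which we absorb are finite.

\subsection{Analysis near $\Omega$ and the Morawetz estimate}
The following is the estimate of \cite{Mor,MS}. We prove it with a
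smooth multiplier.

\begin{proposition}\label{mor}
If $\Omega$ is star-shaped or empty and $\cA$ is small, then solutions
to \eqref{eq} satisfy
\[
\|\nabla u\|_{L^\infty L^2}+\|u\|_{LE_0}+\|\p_\nu u\|_{L^2}\lesssim
\|\nabla u(0)\|_{L^2}+\|f\|_B .
\]
\end{proposition}

\begin{proof}
We write the computation for real $u$; in general one takes real
parts. Let $\Omega$ be star-shaped about the origin, with outer normal
$\nu$, and put
\[
\mathcal E=\|\nabla u(0)\|_{L^2}^2+\|f\|_B\|u\|_{LE_0}
+\cA\|u\|_{LE_0}^2 .
\]
The multiplier $u_t$ gives
$\|\nabla u\|_{L^\infty L^2}^2\lesssim\mathcal E$. Next take a vector
field $V(x)$ and a function $g(x)$ with
$|V|+\la x\ra(|\nabla V|+|g|)+\la x\ra^2|\nabla g|\lesssim1$. The
multiplier $V\cdot\nabla_xu+gu$ gives
\begin{multline}\label{id}
\iint \p_iV^j\p_iu\,\p_ju+(\tfrac12\operatorname{div}V-g)
(u_t^2-|\nabla_xu|^2)-\tfrac12(\Delta g)u^2\,dx\,dt\\
+\frac12\int\!\!\int_{\p\Omega}(V\cdot\nu)\,a^{ij}\nu_i\nu_j
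(\p_\nu u)^2\,d\sigma\,dt=O(\mathcal E).
\end{multline}
Indeed, the interior terms containing $a-a_0$, $\nabla a$, $b$ or $c$
are $O(\cA\|u\|_{LE_0}^2)$, and the terms at $t=0,T$ are controlled by
the energy and Hardy's inequality.

For $\lambda\ge1$ let $r_\lambda=(\lambda^2+|x|^2)^{1/2}$. Then
$\nabla^2r_\lambda\ge\lambda^2r_\lambda^{-3}I$ and
\[
-\Delta^2r_\lambda=(n-1)(n-3)r_\lambda^{-3}
+6(n-3)\lambda^2r_\lambda^{-5}+15\lambda^4r_\lambda^{-7}.
\]
Take $V=\nabla r_\lambda$ and
$g=\frac12\Delta r_\lambda-c_0\lambda^{-1}\theta(x/\lambda)$, where
$0\le\theta\in C_c^\infty$ equals $1$ on the unit ball and $c_0>0$ is
a small constant. The boundary term in \eqref{id} is nonnegative, and
the interior integrand is
$\gtrsim\1_{|x|\le\lambda}(\lambda^{-1}|\nabla u|^2+\lambda^{-3}u^2)$.
Hence $\|u\|_{LE_0}^2\lesssim\mathcal E$. Taking instead $g=0$ and a
compactly supported extension $V$ of $\nu$, we get
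$\|\p_\nu u\|_{L^2}^2\lesssim\mathcal E$. For small $\cA$ the factors
$\|u\|_{LE_0}$ in $\mathcal E$ can now be absorbed.
\end{proof}

\subsection{Analysis near $\infty$ and a commutator estimate}
Choose cutoffs $\chi_0,\chi_1$ on the scale $R_0$ so that $\chi_1=1$
for $|x|\le R_0$, $\chi_0=1$ near the support of $\chi_1$, and
$\chi=1$ on the support of $\chi_0$. Put
$\tilde a=a_0+(1-\chi_1)(a-a_0)$ and $m=-1/\tilde a^{00}$, and define
on $\R^{1+n}$
\[
L=\Box+\p_ih^{i\beta}\p_\beta,\qquad
h^{i0}=-2m\tilde a^{i0},\quad h^{ij}=\delta^{ij}-m\tilde a^{ij}.
\]
A dyadic partition of unity gives $h=\sum_{j\ge0}h_j$, with $h_j$
supported where $\la x\ra\approx2^j$. In particular,
\begin{equation}\label{hj}
h_j=0\ \text{ for }|x|>2^{j+2},\qquad
|\nabla^lh_j|\le\e_j2^{-jl}\quad(l\le2),\qquad \sum_j\e_j=\e .
\end{equation}
Both $\e$ and $\tilde a-a_0$ are as small as we wish if $\cA$ is
small, or if $\cA<\infty$ and $R_0$ is large. Outside the support of
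$\chi_1$, the operator $mP-L$ has order one, and its coefficients obey
the same kind of bounds as $b$ and $c$. Therefore
\begin{equation}\label{cut}
\begin{split}
\|mP((1-\chi_0)v)-(1-\chi_0)Lv\|_B&\lesssim\|v\|_{LE_0},\\
\|L((1-\chi)u)-m(1-\chi)Pu\|_B&\lesssim\|u\|_{LE_0}.
\end{split}
\end{equation}

We next compare the norms. From the definitions,
$\|w\|_{X_k}\lesssim\|w\|_{B^*}$ and $\|g\|_B\lesssim\|g\|_{X_k'}$.
Moreover, for $\lambda\ge2^{k^-}$,
\begin{equation}\label{wt}
\|\la x/\lambda\ra^{-1}w\|_{L^2}\lesssim\lambda^{1/2}\|w\|_{X_k},
\qquad
\|g\|_{X_k'}\lesssim\lambda^{1/2}\|\la x/\lambda\ra g\|_{L^2}.
\end{equation}

\begin{lemma}\label{spaces}
(a) $\|f\|_Y\lesssim\|f\|_B$ and $\|w\|_{B^*}\lesssim\|w\|_X$. The
first bound persists if $s_0$ is replaced by any function in
$C_c^\infty(\R^n\setminus0)$.

(b) $\|\la x\ra^{1/2}f\|_{L^2}+\|mf\|_Y\lesssim\|f\|_Y$.

(c) If $n\ge4$, then $\|v\|_{LE_0}\lesssim\|\nabla v\|_X$ for $v$ of
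finite energy.
\end{lemma}

\begin{proof}
(a) Optimizing in \eqref{wt} gives
$\|g\|_{X_k'}^2\lesssim\|g\|_{L^2}\|(2^{k^-}+|x|)g\|_{L^2}$. By
Plancherel's theorem and Hardy's inequality in $\xi$,
\[
\sum_k\|(2^{k^-}+|x|)S_kf\|_{L^2}^2\lesssim
\|(1+|\xi|^{-1})\hat f\|_{L^2}^2+\|\nabla_\xi\hat f\|_{L^2}^2
\lesssim\|\la x\ra f\|_{L^2}^2 .
\]
Thus $\|f\|_Y^2\lesssim\|f\|_{L^2}\|\la x\ra f\|_{L^2}$, which we
apply to each $\1_{A_j}f$. The second bound follows from
$\la w,f\ra=\sum\la S_kw,\tilde S_kf\ra$, where $\tilde S_k$ is a
slightly wider projection.

(b) By the same two tools, $(g_k)\mapsto\sum\tilde S_kg_k$ is bounded
from $\ell^2L^2(\la x\ra^l)$ to $L^2(\la x\ra^l)$ for $l=0,2$, and
hence for $l=1$. Taking $g_k=S_kf$ bounds $\|\la x\ra^{1/2}f\|_{L^2}$.
Since $\sum_j\sup_{A_j}|m-1|\lesssim1$, this norm controls
$\|(m-1)f\|_B$, and (a) applies.

(c) We have $S_kv=2^{-k}\varphi_k*w$, with $w=S_k\nabla_xv$,
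$\varphi_k=2^{kn}\varphi(2^k\cdot)$ and $\varphi$ Schwartz. Let
$\lambda\ge1$. If $2^k\lambda\ge1$, convolution with $\varphi_k$ is
bounded on $L^2(\la x/\lambda\ra^{-2})$. If $2^k\lambda<1$, then
Cauchy-Schwarz and \eqref{wt} give
$\|(\varphi_k*w)(\cdot,x)\|_{L^2_t}\lesssim2^{k(n-1)/2}\|w\|_{X_k}$
for $|x|\le\lambda$. Hence
\[
\lambda^{-3/2}\|S_kv\|_{L^2(|x|\le\lambda)}\lesssim
\min\{(2^k\lambda)^{-1},(2^k\lambda)^{(n-3)/2}\}\|\nabla v\|_X ,
\]
which is summable in $k$. The gradient is covered by (a).
\end{proof}

Let $L_k$ be the operator $L$ with $h$ replaced by
$\sum_{j\ge k^-}h_j$.

\begin{lemma}\label{comm}
We have
$\sum_k\|S_kLv-L_kS_kv\|_{X_k'}^2\lesssim\e^2\|\nabla v\|_{B^*}^2$.
\end{lemma}

\begin{proof}
Write $w=\nabla v$ and suppress indices. The difference equals
$\sum_jE_{jk}$, where $E_{jk}=\p_iS_k(h_jw)$ for $k<-j$ and
$E_{jk}=\p_i[S_k,h_j]w$ for $k\ge-j$. It suffices to bound the
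$\ell^2_kX_k'$ norm of $E_{jk}$ by $C\e_j\|w\|_{B^*}$. For $k<-j$ this
follows from Lemma \ref{spaces}(a), since $\p_i$ contributes
$2^k<2^{-j}$ and $\|h_jw\|_B\lesssim\e_j2^j\|w\|_{B^*}$.

Let $k\ge-j$, put $\lambda=2^j$, and let $\phi_k$ be the kernel of
$S_k$. By Taylor's formula, the kernel of $\p_i[S_k,h_j]$ is
\[
\p_{x_i}\bigl(\phi_k(x-y)(h_j(y)-h_j(x))\bigr)
=-\bigl(\p_i(x^l\phi_k)\bigr)(x-y)\,\p_lh_j(y)+r_{jk}(x,y),
\]
where
$|r_{jk}|\lesssim\e_j\lambda^{-2}2^{-k}2^{kn}\la2^k(x-y)\ra^{-n-2}$.
The main term is a Littlewood-Paley type operator applied to
$(\p_lh_j)w$, whose $B$ norm is $\lesssim\e_j\|w\|_{B^*}$. So Lemma
\ref{spaces}(a) applies again. On the support of $r_{jk}$ we have
$\min(|x|,|y|)\lesssim\lambda$, and thus
$\la x/\lambda\ra\la y/\lambda\ra\lesssim\la2^k(x-y)\ra$. By Schur's
test and \eqref{wt}, the remainder maps $B^*$ to $X_k'$ with norm
$\lesssim\e_j2^{-j-k}$, which is summable over $k\ge-j$.
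\end{proof}

Now apply Proposition \ref{mor}, with no obstacle, to $L_k$ and
$S_kv$, and square sum in $k$. By Lemmas \ref{comm} and
\ref{spaces}(a), the error is
$O(\e\|\nabla v\|_{B^*})$ and can be absorbed. For small $\e$ we
obtain
\begin{equation}\label{XY}
\|\nabla v\|_X\lesssim\|\nabla v(0)\|_{L^2}+\|Lv\|_Y .
\end{equation}

\subsection{Proof of Theorem \ref{thmLE}}
We first bound $\|u\|_{LE_0}+\|\p_\nu u\|_{L^2}$. For $n=3$ this is
Proposition \ref{mor}. For $n\ge4$, solve $Lv=m(1-\chi)f$ with zero
data and put $w=(1-\chi_0)v$. By \eqref{XY}, Lemma \ref{spaces} and
\eqref{cut},
\[
\|w\|_{LE_0}+\|Pw-f\|_B\lesssim\|f\|_{LE^*}.
\]
Since $w$ vanishes near $\Omega$, Proposition \ref{mor} applied to
$u-w$ gives the bound. In all dimensions, \eqref{cut} and Lemma
\ref{spaces} then yield
\[
\|L((1-\chi)u)\|_Y\lesssim\|f\|_{LE^*}+\|u\|_{LE_0},
\]
and \eqref{XY} controls the rest of the $LE$ norm. \qed

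\section{The Strichartz estimates}\label{sS}

It is enough to work with a single sharp pair $(\rho,p,q)$. We take
$p=2$ if $n\ge4$, and $2<p<\min(p_1,p_2)$ if $n=3$. Then $2<q<\infty$
and $0<\rho<1$. Using homogeneous Besov spaces in $x$, set
\[
Z=L^\infty L^2\cap L^p\dot B^{-\rho}_{q,2},\qquad
Z'=L^1L^2+L^{p'}\dot B^{\rho}_{q',2}.
\]
We claim that
\begin{equation}\label{emb}
Z\subset\bS,\qquad \bN\subset Z'.
\end{equation}
For $q_1<\infty$, the first inclusion follows from the inequalities of
H\"older, Bernstein and Littlewood-Paley. For $q_1=\infty$, we have
$p<p_1<\infty$, and Bernstein's inequality gives
\begin{align*}
\||D_x|^{-\rho_1}w\|_{L^\infty}
&\lesssim\sum_k\min\bigl\{2^{\frac k{p_1}}\|w\|_{L^2},\,
2^{\frac k{p_1}-\frac kp}\|w\|_{\dot B^{-\rho}_{q,2}}\bigr\}\\
&\lesssim\|w\|_{L^2}^{1-p/p_1}\|w\|_{\dot B^{-\rho}_{q,2}}^{p/p_1}.
\end{align*}
The second inclusion is dual to the first, for the other pair.

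Multiplication by $m(1-\chi)$ is bounded on $L^{q'}$ and, by Hardy's
inequality, on $\dot W^{1,q'}$. By real interpolation it is bounded on
$Z'$.

The main point is the following estimate without boundary.

\begin{proposition}\label{free}
If $\e$ is small, depending on $n$ and $p$, then
\[
\|\nabla v\|_Z+\|v\|_{LE_0}\lesssim
\|\nabla v(0)\|_{L^2}+\|Lv\|_{Z'+B}.
\]
\end{proposition}

Before proving it, we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thmS}]
By Lemma \ref{spaces}(a), the localized energy estimates imply
\begin{equation}\label{LE0}
\|u\|_{LE_0}\lesssim\|\nabla u(0)\|_{L^2}+\|Pu\|_B .
\end{equation}
This bound does not involve $R_0$. We may therefore enlarge $R_0$
until Proposition \ref{free} applies. By iteration and Duhamel's
formula, \eqref{loc} holds on intervals of length $2$ with forcing in
$\bN+L^1L^2$.

We first show that
\begin{equation}\label{LEN}
\|u\|_{LE_0}\lesssim\|\nabla u(0)\|_{L^2}+\|f\|_{\bN}.
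\end{equation}
Solve $Lv=m(1-\chi)f$ with zero data. For $l\in\Z$, let $w_l$ be the
forward solution to \eqref{eq} with forcing
$f_l=\1_{[l,l+1]}(t)\chi f$. Take
$\tilde\chi\in C_c^\infty((-1,2)\times\R^n)$ equal to $1$ on
$[0,1]\times\operatorname{supp}\chi$, and put
\[
w=(1-\chi_0)v+\sum_l\tilde\chi(t-l,x)w_l .
\]
By \eqref{loc}, the $L^\infty L^2$ norm of $(w_l,\nabla w_l)$ for
$t\le l+2$ is $\lesssim\|f_l\|_{\bN}$. Since $p_2'\le2$, we have
$\sum\|f_l\|_{\bN}^2\lesssim\|f\|_{\bN}^2$. Together with Proposition
\ref{free}, \eqref{emb} and \eqref{cut}, this gives
\[
\|\nabla w(0)\|_{L^2}+\|w\|_{LE_0}+\|Pw-f\|_B\lesssim\|f\|_{\bN}.
\]
Applying \eqref{LE0} to $u-w$ proves \eqref{LEN}.

The $\bS$ bound for $\nabla((1-\chi)u)$ now follows from Proposition
\ref{free}, \eqref{cut}, \eqref{emb} and \eqref{LEN}. Finally, write
$\chi u=\sum u_l$ with $u_l=\theta(t-l)\chi u$ and
$\theta\in C_c^\infty(-1,1)$. On $I_l=[l-1,l+1]$, the local estimate
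gives
\[
\|\nabla u_l\|_{\bS}\lesssim\|\1_{I_l}f\|_{\bN}
+\|(u,\nabla u)\|_{L^2(I_l\times\{|x|<4R_0\})}.
\]
The right side is square summable by \eqref{LEN}. Since $p_1\ge2$,
this completes the proof.
\end{proof}

\subsection{Reduction to frequency one}
Set
\[
Z_0=L^\infty L^2\cap L^pL^q,\qquad Z_0'=L^1L^2+L^{p'}L^{q'}.
\]

\begin{proposition}\label{one}
Let $L=\Box+\p_ih^{i\beta}\p_\beta$, where $h=\sum_{j\ge0}h_j$ is
real, $h^{ij}=h^{ji}$, and \eqref{hj} holds with $\e$ small. If $u$
has spatial frequencies in $\{1/2\le|\xi|\le2\}$, then on $[0,T]$
\[
\|\nabla u\|_{Z_0\cap B^*}\lesssim
\|\nabla u(0)\|_{L^2}+\|Lu\|_{Z_0'+B}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{free}]
Rescale $S_kv$ to frequency one. The coefficients of $L_k$ then
satisfy \eqref{hj}, with $j$ replaced by $j+k\ge0$. The rescaled $B^*$
norm involves all radii $\lambda\ge2^{-k}$, so it controls the $X_k$
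norm. Dually, the rescaled $B$ norm is controlled by the $X_k'$ norm.
Hence, if $L_kS_kv=g_1+g_2+g_3$, then
\begin{multline*}
\|\nabla S_kv\|_{L^\infty L^2\cap X_k}
+2^{-k\rho}\|\nabla S_kv\|_{L^pL^q}\\
\lesssim\|\nabla S_kv(0)\|_{L^2}+\|g_1\|_{L^1L^2}
+2^{k\rho}\|g_2\|_{L^{p'}L^{q'}}+\|g_3\|_{X_k'}.
\end{multline*}
We square sum as in the proof of \eqref{XY}, using Minkowski's
inequality and $p'\le2\le p$. This gives
\begin{equation}\label{ZX}
\|\nabla v\|_{Z\cap X}\lesssim\|\nabla v(0)\|_{L^2}+\|Lv\|_{Z'+B}.
\end{equation}
For $n\ge4$ we conclude by Lemma \ref{spaces}(c).

Let $n=3$. By Proposition \ref{mor}, it remains to bound
$\|v\|_{LE_0}$ when the data vanish and $Lv=f\in Z'$. Replace
$\int_0^t$ by $\int_0^T$ in Duhamel's formula for $v$. The result is
the homogeneous solution with the same data as $v$ at time $T$. By
\eqref{ZX} and Proposition \ref{mor}, its $LE_0$ norm is
$\lesssim\|f\|_{Z'}$. Since $p'<2$, the Christ-Kiselev lemma, applied
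on each $A_j$, gives the same bound for $v$.
\end{proof}

\subsection{Reduction to an evolution in $x_1$}
Write $z=(t,x)$ and $\zeta=(\tau,\xi)$. The decreasing function
$\mu(r)=\sum_j\e_j2^{-j}(1+2^{-j}r)^{-2}$ satisfies
\begin{equation}\label{mu}
\int_0^\infty\mu\,dr=\e,\qquad(1+r)\mu(r)\le\e,\qquad
\|\mu(|x|)w\|_B\lesssim\e\|w\|_{B^*}.
\end{equation}
By \eqref{hj} and the inequality $\mu(r)\le(1+|r-r'|)^2\mu(r')$,
\begin{equation}\label{hmu}
|\nabla h|+\la x\ra|\nabla^2h|\lesssim\mu(|x|),\qquad
|h(z)-h(z')|\lesssim\la z-z'\ra^3\mu(|x'|).
\end{equation}

We split the variables as
\[
s=x_1,\qquad y=(t,\bar x),\qquad\eta=(\tau,\bar\xi),\qquad
\bar x=(x_2,\dots,x_n).
\]
Given $\Lambda\ge2$, let $R(s)$ be the least power of $\Lambda$ which
exceeds $1+|s|$. We consider real symbols, piecewise continuous in
$s$, of the form
\[
H(s,y,\eta)=H_0(\eta)+H_1(s,y,\eta),\qquad
H_0=\tau-\frac{|\bar\xi|^2}{2\tau_0},\quad\frac12\le|\tau_0|\le2,
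\]
where
\begin{equation}\label{H}
\begin{gathered}
|\p_\eta H_1|+|\p_\eta^2H_1|\le\tfrac1{100},\qquad
|\p_\eta^\beta H_1|\le C_\beta,\qquad
|\p_y\p_\eta^\beta H_1|\le C_\beta\,\mu(|s|),\\
|\p_y^\alpha\p_\eta^\beta H_1|\le C_{\alpha\beta}
\frac{\mu(|s|)}{1+|s|}R(s)^{1-|\alpha|/2},\qquad|\alpha|\ge2 .
\end{gathered}
\end{equation}
The Weyl quantization $H^w$ in $y$ is a bounded selfadjoint
perturbation of $H_0(D_y)$. Thus $D_s+H^w$ has a unitary propagator
$U(s,s')$ on $L^2_y$, and its Dyson series shows that it preserves the
Schwartz class. Let $\Pi=\pi(D_y)$, where $\pi\in C_c^\infty$ is real
and equals $1$ for $|\eta|\le5$, and put
\[
Gg(s)=\int_{-\infty}^s\Pi U(s,s')\Pi g(s')\,ds'.
\]
The norms $Z_0$ and $Z_0'$ still refer to the variables $(t,x)$.

\begin{proposition}\label{lat}
There is a $\Lambda$, depending only on $n$, $p$ and the constants in
\eqref{H}, such that for all sufficiently small $\e$
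\begin{gather*}
\|\Pi U(\cdot,0)\varphi\|_{Z_0}\lesssim\|\varphi\|_{L^2},\\
\|Gg\|_{Z_0\cap L^\infty_sL^2_y}\lesssim\|g\|_{Z_0'+L^1_sL^2_y}.
\end{gather*}
\end{proposition}

This is proved in the next section.

\begin{proof}[Proof of Proposition \ref{one}]
It suffices to show that
\begin{equation}\label{two}
\|\nabla u\|_{Z_0\cap B^*}\lesssim\|Lu\|_{Z_0'+B}
\end{equation}
for $u\in H^1(\R^{1+n})$ with the same frequency localization. To see
this, extend $u$ from $[0,T]$ by its first order Taylor polynomials in
$t$, cut off on the unit scale. The added forcing has $L^1L^2$ norm
$\lesssim\|\nabla u(0)\|_{L^2}+\|\nabla u(T)\|_{L^2}$. The last term
is absorbed using the energy identity on $[0,T]$, which gives
\[
\|\nabla u(T)\|_{L^2}^2\lesssim\|\nabla u(0)\|_{L^2}^2
+\|Lu\|_{Z_0'+B}\|\nabla u\|_{Z_0\cap B^*}+\e\|\nabla u\|_{B^*}^2 .
\]

To prove \eqref{two}, put
$F=|Lu|+\mu(|x|)(|\nabla u|+|\nabla_x\nabla u|)$. By \eqref{mu} and
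the frequency localization,
\[
\|F\|_{Z_0'+B}\lesssim\|Lu\|_{Z_0'+B}+\e\|\nabla u\|_{B^*}.
\]
So we need only bound the left side of \eqref{two} by
$\|F\|_{Z_0'+B}$.

\emph{Freezing the coefficients.} Let
$\ell(h,\zeta)=|\xi|^2-\tau^2-h^{i\beta}\xi_i\zeta_\beta$ and
$\omega(z)=\la z\ra^{-n-2}$. Suppose that $e(h,\zeta)$ has inverse
Fourier transform $\check e(h,z)=O(\la z\ra^{-n-5})$, uniformly for
small $h$. For fixed $z$, \eqref{hmu} shows that
$|(\ell(h(z),D)u)(z')|\lesssim\la z-z'\ra^3F(z')$. Integrating against
$\check e(h(z),z-z')$, we find, in the left quantization,
\begin{equation}\label{freeze}
|(e\ell)(h(z),D)u|\lesssim\omega*F .
\end{equation}
Now take a finite smooth partition of unity on
$\R\times\{1/2\le|\xi|\le2\}$. One cutoff, $\beta_0$, vanishes near
the cone $|\tau|=|\xi|$, has compact support in $\xi$, and is
independent of $\tau$ for large $|\tau|$. Each of the others is
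supported in a ball of a small fixed radius $\kappa$, centered at a
point of the cone with $1/2\le|\xi|\le2$.

\emph{The elliptic part.} Take $e=\zeta\beta_0/\ell$. This has the
form $e_0(\xi)(\tau+i)^{-1}$, with $e_0\in C_c^\infty$, plus a symbol
which is integrable with all its derivatives. So \eqref{freeze}
applies and gives $|\nabla\beta_0(D)u|\lesssim\omega*F$. By Young's
inequality, convolution with $\omega$ maps $Z_0'+L^2$ to
$Z_0\cap L^2$. This suffices, since $B\subset L^2\subset B^*$.

\emph{The hyperbolic part.} Let $v=\beta(D)u$, with $\beta$ one of the
other cutoffs. After a rotation its center is $(\tau_0,-\tau_0e_1)$.
Near this point, and for small $h$,
\[
\ell(h,\zeta)=\tilde e(h,\zeta)\bigl(\xi_1+A(h,\eta)\bigr),
\]
with $\tilde e\ne0$ and $A$ smooth and real. Moreover
\[
A(0,\eta)=\tau\sqrt{1-|\bar\xi|^2/\tau^2}
=H_0(\eta)+O(|\eta-(\tau_0,0)|^3).
\]
Let $A_1(s,y,\eta)$ be $A(h(s,y),\eta)-H_0(\eta)$ times a cutoff which
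equals $1$ for $|\eta-(\tau_0,0)|\le\kappa$ and vanishes for
$|\eta-(\tau_0,0)|\ge2\kappa$. Then \eqref{freeze} with
$e=\beta/\tilde e$ reads
\begin{equation}\label{half}
|(D_s+H_0(D_y)+A_1(s,y,D_y))v|\lesssim\omega*F .
\end{equation}
The first and second $\eta$ derivatives of $A_1$ are
$O(\kappa+\kappa^{-2}\e)$. By \eqref{mu}, \eqref{hmu} and
$|x|\ge|s|$,
\[
|\p_y\p_\eta^\alpha A_1|+(1+|s|)|\p_y^2\p_\eta^\alpha A_1|
\lesssim_\alpha\mu(|s|).
\]

Let $H_1$ be the mollification of $A_1$ in $y$ on the scale
$R(s)^{1/2}$. We use an even, nonnegative Schwartz kernel of integral
one whose Fourier transform is supported in the unit ball. If $\kappa$
and then $\e$ are small, \eqref{H} holds with constants independent of
$\Lambda$. We fix $\Lambda$ as in Proposition \ref{lat}. Since the
kernel is even,
\[
|\p_\eta^\alpha(H_1-A_1)|\lesssim_\alpha
R(s)\frac{\mu(|s|)}{1+|s|}\le\Lambda\mu(|s|).
\]
Both symbols have compact support in $\eta$. Hence the kernel of
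$H_1^w-A_1(s,y,D_y)$ satisfies
\[
\bigl|\check H_1(s,\tfrac{y+y'}2,y-y')-\check A_1(s,y,y-y')\bigr|
\lesssim\Lambda\mu(|s|)\la y-y'\ra^{-n-1}.
\]
Put $g=(D_s+H^w)v$. By Cauchy-Schwarz, $B\subset L^1_sL^2_y$, and the
latter norm is translation invariant. So \eqref{half} implies
\[
\|g\|_{Z_0'+L^1_sL^2_y}\lesssim\|F\|_{Z_0'+B}
+\Lambda\e\|v\|_{L^\infty_sL^2_y}.
\]

The function $v$ has frequencies $|\eta|\le3$, and $H^w$ moves
frequencies by at most one. Thus $v=\Pi v$ and $g=\Pi g$. Since
$v\in H^1(\R^{1+n})$, the norm $\|v(s)\|_{L^2_y}$ is bounded and tends
to zero as $s\to-\infty$. We apply Proposition \ref{lat} to
\[
v=\Pi U(\cdot,s_*)v(s_*)+iG(\1_{s>s_*}g)
\]
and let $s_*\to-\infty$. For small $\e$ this gives
$\|v\|_{Z_0\cap L^\infty_sL^2_y}\lesssim\|F\|_{Z_0'+B}$. The same bound
holds for $\nabla v$, because $v$ has bounded frequencies. As
$L^\infty_sL^2_y\subset B^*$, \eqref{two} follows.
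\end{proof}

\section{The dispersive estimate}\label{sD}

It remains to prove Proposition \ref{lat}. Write $z=(s,y)$ and
$z'=(s',y')$, and let $K(z,z')$ be the kernel of $\Pi U(s,s')\Pi$.

\begin{proposition}\label{disp}
Let $0<\delta\le1$. If $\Lambda$ is large and then $\e$ is small, we
have for $0\le s'\le s$
\begin{align}
|K(z,z')|&\lesssim\Bigl(\frac{1+s}{1+s'}\Bigr)^\delta
\la s-s'\ra^{-\frac{n-1}2},\label{K1}\\
|K(z,z')|&\lesssim\la z-z'\ra^{-n-2}\quad\text{if }\
|(t-t')-(s-s')|\ge\tfrac12|s-s'|.\label{K2}
\end{align}
\end{proposition}

The case $0\le s\le s'$ follows by taking adjoints. We first show that
the loss in \eqref{K1} is harmless.

\subsection{Proof of Proposition \ref{lat}}
Take $\delta=1/(pq)$. Define
\[
V_\pm\varphi=\1_{\pm s>0}\Pi U(s,0)\varphi,\qquad
V_j=\1_{2^j\le1+s<2^{j+1}}V_+\quad(j\ge0),
\]
and let $V_+(t):L^2\to L^2_x$ be the restriction to time $t$. The
kernel of $V_+V_+^*$ is $\1_{s,s'>0}K$. For $t=t'$ the bound
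\eqref{K2} always applies, so Schur's test gives
\begin{equation}\label{en}
\|V_+(t)\|_{L^2\to L^2}\lesssim1 .
\end{equation}
Let $G_+$ and $\tilde G_+$ be the truncations of $V_+V_+^*$ to $s>s'$
and to $t>t'$, respectively. Their kernels differ only where
\eqref{K2} applies. Hence $G_+-\tilde G_+$ maps $Z_0'$ to $Z_0$.

Let $G_{jk}$ be the truncation of $V_jV_k^*$ to $s>s'$, which vanishes
for $j<k$. We claim that
\begin{equation}\label{block}
\|G_{jk}\|_{L^{p'}L^{q'}\to L^pL^q}\lesssim2^{-\delta(j-k)}.
\end{equation}
On two adjacent slabs, \eqref{K1} and \eqref{K2} give
$|K|\lesssim\la t-t'\ra^{-(n-1)/2}$. The Keel-Tao theorem for
$V_k+V_{k+1}$ then bounds the corresponding blocks of $\tilde G_+$.
This proves \eqref{block} for $j\le k+1$.

Let $j\ge k+2$, so that $G_{jk}=V_jV_k^*$ and $s-s'\approx2^j$. Since
$U$ is unitary, $\|V_j\|_{L^2\to L^2L^2}\lesssim2^{j/2}$. With
\eqref{en} this gives $\|V_j\|_{L^2\to L^pL^2}\lesssim2^{j/p}$, and so
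\[
\|G_{jk}\|_{L^{p'}L^2\to L^pL^2}\lesssim
2^{\frac{2j}p}\,2^{-\frac{j-k}p}.
\]
On the other hand, Proposition \ref{disp} bounds the kernel by a
multiple of
\[
2^{\delta(j-k)}2^{-\frac{n-1}2j}\la2^{-j}(t-t')\ra^{-2}.
\]
By Young's inequality in $t$,
\[
\|G_{jk}\|_{L^{p'}L^1\to L^pL^\infty}\lesssim
2^{\frac{2j}p}\,2^{-\frac{n-1}2j}\,2^{\delta(j-k)}.
\]
We interpolate with weights $2/q$ and $1-2/q$. The powers of $2^j$
cancel because the pair is sharp. What remains is at most
$2^{(\delta-\frac2{pq})(j-k)}$, which proves \eqref{block}.

The slabs are disjoint and $p,q\ge2$. So the $L^pL^q$ norm of a
function is at most the $\ell^2$ sum of its norms on the slabs, and
the reverse holds in $L^{p'}L^{q'}$. Thus \eqref{block} shows that
$G_+$ maps $L^{p'}L^{q'}$ to $L^pL^q$, and so do $\tilde G_+$ and
$V_+V_+^*=G_++G_+^*$. With \eqref{en}, it follows that
$V_+:L^2\to Z_0$. The formulas
\[
\tilde G_+g(t)=\int_{t'<t}V_+(t)V_+(t')^*g(t')\,dt'
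=V_+(t)V_+^*(\1_{t'<t}\,g)
\]
now bound $\tilde G_+$ from $L^1L^2$ to $Z_0$ and from $Z_0'$ to
$L^\infty L^2$. Therefore $\tilde G_+$ and $G_+$ map $Z_0'$ to $Z_0$.

The substitution $v(z)\mapsto\overline{v(-z)}$ replaces $H$ by
$H(-s,-y,\eta)$ and preserves \eqref{H}. After taking adjoints, we get
the same bounds for $V_-$ and for the part $G_-$ of $G$ where
$s,s'<0$. This proves the first estimate of the proposition. It also
shows that
\[
G=G_++G_-+V_+V_-^*:Z_0'\to Z_0 .
\]
Finally, multiplication by $\1_{s>s'}$ is a contraction on $Z_0$ and
$Z_0'$. So the first estimate bounds $G$ from $L^1_sL^2_y$ to $Z_0$ by
Minkowski's inequality, and from $Z_0'$ to $L^\infty_sL^2_y$ by
duality. The bound from $L^1_sL^2_y$ to $L^\infty_sL^2_y$ follows from
unitarity. \qed

\subsection{Wave packets}
For a point $\gamma=(y_0,\eta_0)$, a scale $r\ge1$ and a profile
$\varphi$ in the Schwartz space $\mathcal S(\R^n)$, write
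\[
\varphi_{\gamma,r}(y)=e^{i\eta_0\cdot(y-y_0)}
\varphi\bigl((y-y_0)/\sqrt r\bigr).
\]
Fix $\psi\in C_c^\infty(\{|y|<2\})$ with $0\le\psi\le1$ and $\psi=1$
on the unit ball. The first lemma writes any packet as an average of
wider packets with profile $\psi$. Its constant does not depend on the
ratio of the scales.

\begin{lemma}\label{expand}
Let $1\le r\le r'$, and let $\varphi$ lie in a bounded subset of
$\mathcal S$. For $w=(w^y,w^\eta)\in\R^{2n}$ put
$w^{(r)}=(\sqrt r\,w^y,w^\eta/\sqrt r)$. Then
\[
\varphi_{\gamma,r}=\int d(w)\,\psi_{\gamma+w^{(r)},r'}\,dw,\qquad
|d(w)|\le C_M(1+|w|)^{-M},
\]
for every $M$, with $C_M$ independent of $\gamma$, $r$ and $r'$.
\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(\{|y|<1\})$ with integral one. By Fourier
inversion,
\[
\varphi(y)\theta(y-w^y)=\int d_0(w)e^{iw^\eta\cdot(y-w^y)}\,dw^\eta,
\]
with $d_0$ rapidly decreasing in $w$. Multiplication by
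$\psi(\sqrt{r/r'}\,(y-w^y))$ leaves the left side unchanged. After
this multiplication, integrate in $w^y$, replace $y$ by
$(y-y_0)/\sqrt r$, and multiply by $e^{i\eta_0\cdot(y-y_0)}$. We
obtain the formula with $d=e^{i\sqrt r\,\eta_0\cdot w^y}d_0$.
\end{proof}

The second lemma is the transport of a packet, as in \cite{KoT}. A
bicharacteristic is a solution $\gamma(s)=(y(s),\eta(s))$ to
$\dot y=H_\eta$, $\dot\eta=-H_y$.

\begin{lemma}\label{move}
Suppose that on an interval $[s_1,s_2]$ of length at most $r$
\begin{equation}\label{S00}
|\p_y^\alpha\p_\eta^\beta H|\le
C'_{\alpha\beta}\,r^{-1+\frac{|\beta|-|\alpha|}2},\qquad
|\alpha|+|\beta|\ge2 .
\end{equation}
Then $U(s_2,s_1)\psi_{\gamma(s_1),r}=\varphi_{\gamma(s_2),r}$ for each
bicharacteristic $\gamma$, where $\varphi$ lies in a bounded subset of
$\mathcal S$ which depends only on the $C'_{\alpha\beta}$.
\end{lemma}

\begin{proof}
Write the solution as
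$e^{i\vartheta(s)}\varphi(\sigma)_{\gamma(s),r}$, where
$s=s_1+r\sigma$, $\vartheta(s_1)=0$ and
$\dot\vartheta=\eta\cdot\dot y-H$ along $\gamma$. The terms of order
zero and one in the Taylor expansion of $H$ at $\gamma(s)$ cancel. If
$H_2$ denotes the remainder, then
\[
(D_\sigma+Q^w)\varphi=0,\qquad\varphi(0)=\psi,\qquad
Q(\sigma,y,\eta)=rH_2(s,\sqrt r\,y,\eta/\sqrt r).
\]
By \eqref{S00}, the derivatives of $Q$ in $(y,\eta)$ of order at least
two are bounded. Its first derivatives vanish at the origin, so they
are combinations of $y$ and $\eta$ with coefficients in $C_b^\infty$.

Let $\Gamma=(y,D_y)$. It follows that $[\Gamma_l,Q^w]$ is a
combination of $1$ and the components of $\Gamma$, whose coefficients
are operators with symbols in $C_b^\infty$. Commutation with $\Gamma$
preserves this class of coefficients. By the Calder\'on-Vaillancourt
theorem,
\[
\|[\Gamma^\alpha,Q^w]\varphi\|_{L^2}\lesssim
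\sum_{|\beta|\le|\alpha|}\|\Gamma^\beta\varphi\|_{L^2}.
\]
Since $Q$ is real and $\sigma\le1$, Gronwall's inequality bounds every
$\|\Gamma^\alpha\varphi\|_{L^2}$.
\end{proof}

\subsection{Proof of Proposition \ref{disp}}
We assume that $\e\Lambda^2\le1$. All constants in this proof are
independent of $\Lambda$. Put $T=1+s-s'$, and divide $[s',s]$ at the
jumps of $R$:
\[
s'=s_0\le s_1\le\dots\le s_J=s,\qquad
J\le2+\log_\Lambda\frac{1+s}{1+s'}.
\]
Let $R_i$ be the value of $R$ on $(s_{i-1},s_i)$, and set
$r_i=\min(R_i,T)$, $r_0=1$ and $r_{J+1}=r_J$. The $r_i$ are
nondecreasing, and $s_i-s_{i-1}\le r_i$. For $\sigma\in(s_{i-1},s_i)$,
\eqref{mu} gives
\[
\mu(\sigma)\le\e\Lambda R_i^{-1}\le R_i^{-1},\qquad
\frac{\mu(\sigma)}{1+\sigma}\le\e\Lambda^2R_i^{-2}\le R_i^{-2}.
\]
So \eqref{H} implies \eqref{S00} on this interval, with $r=r_i$.

The function $\Pi\delta_{y'}$ is a packet of scale $1$ at $(y',0)$.
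For $i=0,\dots,J-1$, we use Lemma \ref{expand} at $s_i$ to pass from
scale $r_i$ to scale $r_{i+1}$, and then Lemma \ref{move} to reach
$s_{i+1}$. Each step starts from the same profile $\psi$, so the
constants are the same at every step. The final $\Pi$ acts on a
profile as $\pi(\eta_0+D/\sqrt{r_J})$, which is uniformly bounded on
$\mathcal S$. After it we use Lemma \ref{expand} once more. With
$M=5n+10$, the result is
\begin{equation}\label{paths}
|K(z,z')|\le C^{J+1}\int\1_{|y-y_*(w)|\le2\sqrt T}\;W^{-M}\,
dw_0\cdots dw_J,
\end{equation}
where $W=\prod_{i=0}^J(1+|w_i|)$. Here $y_*(w)=(t_*,\bar x_*)$ is the
final position of the broken bicharacteristic which starts at $(y',0)$
and jumps by $w_i^{(r_i)}$ at $s_i$, for $0\le i\le J$.

The integrations below only enlarge $C$. We choose $\Lambda$ so that
its final value satisfies $C\le\Lambda^\delta$. Then
\begin{equation}\label{loss}
C^{J+1}\lesssim\Bigl(\frac{1+s}{1+s'}\Bigr)^\delta\le T .
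\end{equation}

\emph{Proof of \eqref{K1}.} By \eqref{paths} and \eqref{loss}, we may
assume that $s-s'\ge1$. Let $\bar\xi_0\in\R^{n-1}$ be the $\bar\xi$
component of $w_0$, and fix all the other components of $w$.
Differentiate the broken bicharacteristic with respect to $\bar\xi_0$,
in a unit direction $e$. The later jumps are fixed translations. So
the derivative $(\mathbf y,\boldsymbol\eta)$ is continuous and solves
\[
\dot{\mathbf y}=H_{\eta y}\mathbf y+H_{\eta\eta}\boldsymbol\eta,\qquad
\dot{\boldsymbol\eta}=-H_{yy}\mathbf y-H_{y\eta}\boldsymbol\eta,
\]
with $\mathbf y(s')=0$ and $\boldsymbol\eta(s')=(0,e)$. By \eqref{H}
and \eqref{mu},
\[
\int_{s'}^s|H_{y\eta}|+(1+\sigma)|H_{yy}|\,d\sigma\lesssim\e .
\]
The first equation gives
$|\mathbf y(\sigma)|\lesssim(\sigma-s')\sup|\boldsymbol\eta|$. Since
$s'\ge0$, the second then gives $\boldsymbol\eta=(0,e)+O(\e)$. Hence
\[
\mathbf y(s)=\int_{s'}^sH_{\eta\eta}\,(0,e)\,d\sigma+O(\e(s-s')).
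\]
By the first bound in \eqref{H}, for small $\e$ we have everywhere
\[
\Bigl|\frac{\p\bar x_*}{\p\bar\xi_0}+\frac{s-s'}{\tau_0}I\Bigr|
\le\frac{s-s'}4 .
\]
As $|\tau_0|\le2$, the map $\bar\xi_0\mapsto\bar x_*$ multiplies
distances by at least $(s-s')/4$. The $\bar\xi_0$ which contribute to
\eqref{paths} therefore form a set of diameter $O(T^{-1/2})$, and so
of measure $O(T^{-(n-1)/2})$. We drop $\bar\xi_0$ from the weight $W$
and integrate, first in $\bar\xi_0$ and then in the other variables.
With \eqref{loss}, this gives \eqref{K1}.

\emph{Proof of \eqref{K2}.} The jumps in frequency add up to at most
$W$, and those in position to at most $\sqrt T\,W$. Since
$\int|H_y|\,d\sigma\lesssim\e$, we have $|\eta|\lesssim W$ along the
broken bicharacteristic. Hence $|\dot y|\lesssim W$, while
$|\dot t-1|\le1/100$. On the support of the integrand in
\eqref{paths} it follows that
\[
|y-y'|\lesssim TW,\qquad
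|(t-t')-(s-s')|\le\frac{s-s'}{100}+3\sqrt T\,W .
\]
In the region \eqref{K2}, the second inequality forces
$T\lesssim W^2$. The first then gives $\la z-z'\ra\lesssim W^3$, so
that
\[
W^{-M}\lesssim\la z-z'\ra^{-n-3}W^{-2n-1}.
\]
Integrating, and using \eqref{loss} and $T\lesssim\la z-z'\ra$, we
obtain \eqref{K2}. \qed

\end{document}
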